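\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\eq}[1]{Eq.~(\ref{#1})}
\DeclareMathOperator{\arcsinh}{arcsinh}

\begin{document}

\begin{center}
{\large\bf Glueball Regge trajectories and the area law\\
-- a bound on the slope --}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We show that in the $D=3+1$ and $D=2+1$ SU($\infty$) gauge theories the
area law forces the leading even-spin $PC=++$ glueball trajectory to rise
at least linearly, with an asymptotic slope $2\pi\sigma\alpha'>0.254$.
Thus the lightest such glueball with spin at least $J$ has
$M_J^2<8\pi\sigma J$ for all large $J$. Lattice determinations of this
trajectory have had to assume linearity, and the strongest bound derived
from unitarity and crossing alone allows $M_J^2\sim J^{1.246}$. Our inputs
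are positivity, large-$N$ counting and the area law for a pair of Wilson
loops. The last is assumed only as a pair of inequalities in Euclidean
space, and may be inaccurate by a factor exponential in the perimeter.
No string action is used and the area law is not analytically continued.
The slope we obtain is just over half that of a folded string. The bound
is one-sided and does not determine the intercept.
\end{abstract}

\section{Introduction}

High-energy elastic scattering is described well by the exchange of the
Pomeron, a Regge trajectory with vacuum quantum numbers and
$\alpha_P(t)\simeq 1.08+0.25\,t$ in GeV units~\cite{DL}. Its particles are
believed to be glueballs. Meyer and Teper~\cite{MT} tested this in the SU(3)
lattice gauge theory. Assuming the leading trajectory to be a straight line,
they found
\be
2\pi\sigma\alpha'=0.281(22),\qquad \alpha_0=0.93(24),
\label{MTfit}
\ee
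where $\sigma$ is the string tension. A line through the more recent
large-$N$ masses of the $2^{++}$ and $4^{++}$ has
$2\pi\sigma\alpha'\simeq0.42$ and $\alpha_0\simeq0.60$~\cite{AT,BG}.
Each of these lines is essentially fixed by two states, and in $D=3+1$ there
is still no reliable mass beyond $J=4$~\cite{CM}. So the lattice does not
tell us whether the spin goes on growing in proportion to $M^2$.

One approach to this question uses the scattering amplitude, which is
meromorphic at $N=\infty$. Caron-Huot, Komargodski, Sever and
Zhiboedov~\cite{CKSZ} argued that the trajectory is asymptotically linear.
They needed extra assumptions, about the uniformity of the Regge limit and
about the distribution of the zeros of the amplitude. Without these,
unitarity and crossing show that the mass $M_J$ of the lightest state with
spin at least $J$ is increasing~\cite{Berman} and concave~\cite{BCGM,BR,HLT}
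in $J$. The strongest asymptotic result is that of Berman and
Riva~\cite{BR},
\be
M_J^2\le C\,J^{\nu},\qquad \nu=\sqrt2\,\ln(1+\sqrt2)\simeq1.246,
\label{BRbound}
\ee
where $C$ depends on low-energy couplings. It was derived for planar
amplitudes of massless scalars, and has been extended to photons and
gravitons~\cite{HLT}. It still allows the slope $J/M_J^2$ to tend to zero.

A second approach starts from confinement. Rotating strings and flux tubes
have linear trajectories~\cite{IP,MT}. Linear behaviour has also been
obtained from the area law, either through an effective
Hamiltonian~\cite{KS} or by continuing a minimal surface to Minkowski
space~\cite{JP,MO}. These are model or semiclassical calculations. The
difficulty in turning them into proofs is that a state of high spin makes an
exponentially small, oscillating contribution to a Euclidean correlator.
An approximate formula for the correlator does not determine that
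contribution.

In this paper we avoid having to determine it. We take the correlator of two
long loops and rotate one of them. By the area law, the correlator then falls
very rapidly with the angle. A sum of low spins cannot fall so rapidly, and
heavy states are too strongly damped in Euclidean time to help. So there must
be light states of high spin. The ingredients are known: rotated loops were
used to identify spins in~\cite{hspin}, the twisted surface is the helicoid
of~\cite{JP}, and the analytic tool is the Poisson inequality. What is new,
as far as we know, is the resulting bound on the spectrum.

The next Section states our assumptions and results, and Section~3 contains
the proof. We then discuss the physical content of the assumptions, compare
the bound with string models and with the lattice, and explain why we need
$N=\infty$.

\section{Results for the leading trajectory}

We consider glueballs of even spin with $PC=++$. (In $D=2+1$ the states with
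$J\ne0$ are parity doubled and we drop the label $P$.) Let $M_J$ be the
lowest mass among those with spin at least $J$. Let $\alpha(t)$ be the
largest spin among those with $m^2\le t$. Thus $\alpha(t)$ is the upper edge
of the Chew-Frautschi plot, and we assume nothing about its shape.

Let $W(C)=\mathrm{Re\,Tr}\,U(C)$ be the fundamental Wilson loop, either
renormalised or smeared within its time slice over a fixed physical distance.
Take $C$ to be a spatial rectangle of length $2R$ and width $w$, centred on
the origin, with its long axis along $x$. In $D=2+1$ we set $\Phi=W(C)$.
In $D=3+1$ we let $\Phi$ be the average of $W(C)$ over rotations about the
$x$-axis. We write $\Phi_\theta(\mathbf{x},\tau)$ for this operator rotated
by $\theta$ in the $xy$-plane, and then moved to position $\mathbf{x}$ and
Euclidean time $\tau$. We shall study the connected zero-momentum correlator
\be
G(\tau,\theta)=\int d^{D-1}\mathbf{x}\;
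\langle\,\Phi_\theta(\mathbf{x},\tau)\,\Phi_0(\mathbf{0},0)\,\rangle_c ,
\label{defG}
\ee
leaving its dependence on $R$ and $w$ implicit.

\subsection{The assumptions}

\noindent{\bf (A) Large $N$.} The $N=\infty$ theory is Euclidean invariant
and reflection positive, and conserves $P$ and $C$. The connected correlator
of two single-trace operators is saturated by one-glueball
states~\cite{largeN}.

\medskip
\noindent{\bf (B) Area law: upper bound.} There are positive constants
$\tau_0$, $\kappa$ and $\mu$ with the following property. If two rectangles
have sides of at least $\tau_0$ and lie in time slices at least $\tau_0$
apart, then
\be
|\langle W(C)W(C')\rangle_c|\le
\exp\big\{-\sigma A-\mu d+\kappa\,(|C|+|C'|)\big\}.
\label{upper}
\ee
Here $|C|$ is the perimeter, $d$ is the distance between the loops, and $A$
is the least area of a surface, connected or not, with boundary $C\cup C'$.
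The term $\mu d$ expresses the mass gap.

\medskip
\noindent{\bf (C) Area law: lower bound.} For aligned loops there is a finite
$U(\tau)$ such that, for every $w\ge2\tau$,
\be
\liminf_{R\to\infty}\frac{1}{4R}\ln G(\tau,0)\ge-U(\tau).
\label{lower}
\ee

Physically $U(\tau)$ is the static quark potential, so that
$U(\tau)/\tau\to\sigma$. We explain in Section~\ref{sec_static} why (B) and
(C) are the usual statement of linear confinement~\cite{Wilson} applied to
two loops. Like confinement itself, they are assumed here and not derived
from the Yang-Mills action.

\subsection{The bound}

We shall prove two statements, each valid in both $D=3+1$ and $D=2+1$.

\medskip
\noindent{\bf (i)} {\it Assume (A) and (B), and that (C) holds at a single
separation $\tau_1>\tau_0$. Then}
\be
\alpha'_\infty\equiv\liminf_{t\to\infty}\frac{\alpha(t)}{t}>0 .
\label{res1}
\ee

\noindent{\bf (ii)} {\it Assume (A) and (B), and that (C) holds for all large
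$\tau$ with $U(\tau)/\tau\to\sigma$. Then}
\be
2\pi\sigma\alpha'_\infty\ \ge\
\frac{4\,(22\ell-3\sqrt{13})}{(3\sqrt{13}+4\ell)^2}=0.2543\ldots,
\qquad \ell=\arcsinh\tfrac32 .
\label{res2}
\ee

Setting $t=8\pi\sigma J\times(0.25/0.254)$ in (ii), we have $\alpha(t)\ge J$
once $J$ is large. Hence
\be
M_J^2<8\pi\sigma J\qquad\mbox{for all sufficiently large }J.
\label{res3}
\ee
For the gauge theory this replaces the exponent $1.246$ of \eq{BRbound} by 1,
which is the value expected to be exact. It also fixes the constant in terms
of $\sigma$ alone. The gain comes from using confinement, and we make no
claim about the general amplitudes to which \eq{BRbound} applies.

\section{Spin from rotated loops}

\subsection{The spectral sum}

The operator $\Phi$ is even under $C$, because it is a real part. It is even
under spatial inversion, which maps the rectangle to itself. Since $W(C)$
does not depend on the orientation of $C$, $\Phi$ is also invariant under a
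rotation by $\pi$ in the $xy$-plane.

In $D=2+1$ this last property selects even spins. In $D=3+1$ the average
about the long axis selects $J_x=0$. The rotation by $\pi$ multiplies such a
state by $(-1)^J$, so again only even spins appear. Assumption (A) therefore
gives
\be
G(\tau,\theta)=\sum_i c_i\,e^{-m_i\tau}\,\mathcal{P}_{J_i}(\theta),
\qquad c_i\ge0,
\label{spectral}
\ee
where the sum runs over even-spin $++$ glueballs. The angular function
$\mathcal{P}_J(\theta)$ is the Legendre polynomial $P_J(\cos\theta)$ in
$D=3+1$, and is $\cos J\theta$ in $D=2+1$. In both cases it is a
trigonometric polynomial of degree $J$ with non-negative coefficients, and
$|\mathcal{P}_J(\theta)|\le\mathcal{P}_J(0)=1$.

\subsection{An exact inequality}

Let $P(\theta)=\sum_{|n|\le J}p_ne^{in\theta}$, with $p_n\ge0$ and $P(0)>0$.
We first show that
\be
J\ \ge\ \frac2\pi\int_0^\infty\frac{d\theta}{\theta^2}\,
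\ln\frac{P(0)}{|P(\theta)|}.
\label{degree}
\ee
We use the Poisson inequality~\cite{Koosis}: if $F$ is analytic and bounded
in the closed upper half-plane, then for $\eta>0$
\be
\ln|F(i\eta)|\le\frac{\eta}{\pi}\int_{-\infty}^{\infty}
\frac{\ln|F(\theta)|}{\theta^2+\eta^2}\,d\theta .
\ee
Now $P(i\eta)+P(-i\eta)=2\sum_n p_n\cosh n\eta\ge2P(0)$, so one of these two
terms is at least $P(0)$. Replacing $P(\theta)$ by $P(-\theta)$ does not
change $|P|$ on the real axis, so we may suppose that $P(i\eta)\ge P(0)$.
The function $F=e^{iJ\theta}P(\theta)$ is bounded in the upper half-plane,
and $|F(i\eta)|\ge e^{-J\eta}P(0)$. The Poisson kernel has unit integral, so
\be
J\ \ge\ \frac1\pi\int_{-\infty}^{\infty}\frac{d\theta}{\theta^2+\eta^2}\,
\ln\frac{P(0)}{|P(\theta)|}.
\ee
The integrand is even and non-negative. Letting $\eta\to0$ gives \eq{degree}
by monotone convergence.

Now choose a mass $M$ and a separation $\tau>\tau_0$, and let $P(\theta)$ be
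the part of \eq{spectral} with $m_i\le M$. Its degree is at most
$\alpha(M^2)$. (If this is infinite there is nothing to prove.) The heavier
states obey
\be
|G(\tau,\theta)-P(\theta)|\le\sum_{m_i>M}c_ie^{-m_i\tau}
\le e^{-M(\tau-\tau_0)}\,G(\tau_0,0)\equiv T .
\ee
Thus $P(0)\ge G(\tau,0)-T$ and $|P(\theta)|\le|G(\tau,\theta)|+T$. Since the
logarithm in \eq{degree} is never negative, we find that whenever
$T<G(\tau,0)$,
\be
\alpha(M^2)\ \ge\ \frac2\pi\int_0^\infty\frac{d\theta}{\theta^2}
\left[\ln\frac{G(\tau,0)-T}{|G(\tau,\theta)|+T}\right]_+ ,
\label{master}
\ee
where $[z]_+=\max(z,0)$. This holds for loops of any size, and so far we have
used only (A).

\subsection{The area of a twisted pair of loops}

Fix $\tau$, set $w=K\tau$ with $K\ge2$, and let $\theta=v\tau/R$ with $v$
fixed. Let $C$ and $C'$ be any two of the rectangles that enter \eq{defG}.
We claim that as $R\to\infty$,
\be
A\ \ge\ R\tau\,a(v)-O(1/R),\qquad
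a(v)=4\int_0^1dr\,\min\left\{\sqrt{1+v^2r^2},\,K\right\},
\label{area}
\ee
uniformly in $\mathbf{x}$ and in the rotations about the long axes.

To see this, cut a spanning surface by the hyperplanes of constant $x$. Its
area is at least the integral over $x$ of the length of the section. For
almost every $x$, the section contains curves that join in pairs the points
at which the loops cross the hyperplane.

Write $\mathbf{x}=(x_0,y_0,\ldots)$, and let $I=(-R,R)$ and
$I'=(x_0-R,x_0+R)$. The hyperplane cuts the two long sides of $C$ if
$x\in I$, and otherwise misses $C$. The same is true of $C'$ and $I'$, apart
from a set of $x$ of length $O(1/R)$, which accounts for the error term in
\eq{area}. There are then two cases.

If $x$ lies in only one of the intervals, the section joins two points on
opposite sides of one rectangle. Its length is at least $w$.

If $x$ lies in both intervals, there are four points. If each loop is joined
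to itself, the length is at least $2w$. Otherwise two curves run from $C$ to
$C'$. Their end-to-end vectors add up to twice the vector joining the two
long axes within the hyperplane. That vector has time component $\tau$ and
$y$-component $y(x)=y_0+(x-x_0)\tan\theta$. By the triangle inequality the
length is then at least $2\sqrt{\tau^2+y(x)^2}$. So for any pairing the
length is at least $2\varphi(y(x))$, where
\be
\varphi(y)=\min\left\{\sqrt{\tau^2+y^2},\,w\right\}.
\ee

The sets $I\setminus I'$ and $I'\setminus I$ have equal length. The first
case therefore contributes at least $2w\,|I\setminus I'|$, which is no less
than the integral of $2\varphi$ over $I\setminus I'$. Adding the two cases,
\be
A\ \ge\ 2\int_{-R}^{R}\varphi(y(x))\,dx-O(1/R).
\ee
Since $\varphi$ is even and non-decreasing in $|y|$, the integral is smallest
when $y(0)=0$. Using $|\tan\theta|\ge|\theta|$ and setting $x=Rr$ gives
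\eq{area}.

Note that $a(v)$ is non-decreasing for $v\ge0$, with $a(0)=4$ and
$a(\infty)=4K$.

\subsection{Long loops}

We now take $R\to\infty$ at fixed $\tau$ and $K$, with
\be
M=\sigma RE
\ee
for a fixed number $E$. The two perimeters add up to $8R+4w$, and the integral
of $e^{-\mu d}$ over $\mathbf{x}$ grows only as a power of $R$. So (B) and
\eq{area} give, for each fixed $v$,
\be
\limsup_{R\to\infty}\frac1R\ln|G(\tau,v\tau/R)|\le-\sigma\tau\,a(v)+8\kappa .
\label{rateG}
\ee
At separation $\tau_0$ we use (B) with just $A\ge0$, and obtain
\be
\limsup_{R\to\infty}\frac1R\ln G(\tau_0,0)\le8\kappa,\qquad
\limsup_{R\to\infty}\frac1R\ln T\le-\sigma E(\tau-\tau_0)+8\kappa .
\label{rateT}
\ee
Define
\be
b(\tau)=\frac{4U(\tau)+8\kappa+\sigma E\tau_0}{\sigma\tau},
\ee
and suppose that $E>b(\tau)$. Then Eqs.~(\ref{lower}) and (\ref{rateT}) show
that $T/G(\tau,0)\to0$, so \eq{master} applies at large $R$. Together with
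\eq{rateG} they also show that
\be
\liminf_{R\to\infty}\frac{1}{\sigma R\tau}
\ln\frac{G(\tau,0)-T}{|G(\tau,v\tau/R)|+T}\ \ge\ \min\{a(v),E\}-b(\tau).
\ee
In \eq{master} we substitute $d\theta/\theta^2=(R/\tau)\,dv/v^2$ and divide
by $M^2=\sigma^2R^2E^2$. The integrand is non-negative, so Fatou's lemma lets
us take the lower limit inside the integral. No uniformity in $v$ is needed.
As $R$ varies, $M$ takes all large values, and so
\be
2\pi\sigma\alpha'_\infty\ \ge\ \frac{4}{E^2}\int_0^\infty\frac{dv}{v^2}\,
\Big[\min\{a(v),E\}-b(\tau)\Big]_+ .
\label{general}
\ee

\subsection{The slope}

To prove (i), note that $\ln G(\tau,0)$ is convex in $\tau$, by
\eq{spectral}. For $\tau\ge\tau_1$ we therefore have
\be
\ln G(\tau,0)\ge(1+q)\ln G(\tau_1,0)-q\ln G(\tau_0,0),\qquad
q=\frac{\tau-\tau_1}{\tau_1-\tau_0}.
\ee
With \eq{rateT}, this shows that (C) holds for all $\tau\ge\tau_1$, with
$U(\tau)=(1+q)U(\tau_1)+2q\kappa$. (This step is Seiler's argument that the
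potential rises at most linearly~\cite{Seiler}.) So as $\tau\to\infty$,
$b(\tau)$ tends to a finite limit $b_\infty$ that does not depend on $E$ or
$K$. Choose $E>0$ and $K\ge2$ with $b_\infty<E<4K$, and then $\tau$ so large
that $b(\tau)<E$. The bracket in \eq{general} is then positive at large $v$,
which proves \eq{res1}.

To prove (ii), take $K=2$ and $E=a(3/2)$. For $v\le3/2$ the square root in
\eq{area} is less than 2, so
\be
a(v)=2\sqrt{1+v^2}+\frac{2\arcsinh v}{v},\qquad
E=\sqrt{13}+\tfrac43\ell=5.1985\ldots,
\ee
with $\ell=1.19476\ldots$ Now $b(\tau)\to4$ as $\tau\to\infty$, so that the
unknown constants $\kappa$ and $\tau_0$ drop out. By Fatou's lemma again we
may set $b=4$ in \eq{general}. An integration by parts gives
\begin{align}
\int_0^\infty\frac{dv}{v^2}\Big[\min\{a(v),E\}-4\Big]
&=\int_0^{3/2}\frac{a'(v)}{v}\,dv
 =4\int_0^1 r\arcsinh\frac{3r}{2}\,dr \nonumber\\
&=\frac{22}{9}\,\ell-\frac{\sqrt{13}}{3}=1.7186\ldots
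\end{align}
Multiplying by $4/E^2$ gives \eq{res2}, and completes the proof.

\section{Interpreting the bound}

The remarks in this Section are physical arguments and are not part of the
proof.

\subsection{Static sources}
\label{sec_static}

The meaning of (B) and (C) is clearest if we treat the long direction $x$ as
Euclidean time. Each slice then contains four nearly static sources. At
$N=\infty$ they are joined in pairs by two flux tubes that do not interact.
Their lowest energy is thus a sum of two static potentials, for the cheaper
pairing.

The potential $V(r)$ is concave~\cite{Bachas}, so
$V(r)\ge\sigma r-\mathrm{const}$ for $r\ge\tau_0$. Integrating this energy
over $x$ reproduces \eq{rateG}, which together with \eq{rateT} is all that we
take from (B). For aligned loops, two tubes of length $\tau$ propagate for a
time $2R$ and contribute $\exp\{-4RV(\tau)\}$. Assumption (C), with $U=V$,
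says only that this contribution is not cancelled.

\subsection{String models}

Suppose that one treats $\ln G=-\sigma R\tau\,a(v)$ as exact and continues it
to $v=i\omega$, in the manner of~\cite{JP}. The dominant states in
\eq{spectral} would then have
\be
J=-\sigma R^2\,\frac{da}{d\omega},\qquad
M=\sigma R\left(a-\omega\frac{da}{d\omega}\right).
\ee
As $\omega\to1$ these become $J=\pi\sigma R^2$ and $M=2\pi\sigma R$, so that
$2\pi\sigma\alpha'=1/2$. This is the folded closed string, or equivalently
the adjoint open string with $\sigma_A=2\sigma$. Our assumptions do not
justify the continuation. \eq{res2} shows that the exponent, and 51\% of the
slope, can be established without it.

The flux-tube model~\cite{IP} has a phononic trajectory with
$2\pi\sigma\alpha'=1/4$ and an orbital one with
$2\pi\sigma\alpha'=3\sqrt3/16\simeq0.32$~\cite{MT}. The first lies just below
our bound, so it cannot be the leading trajectory at large spin.

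\subsection{The lattice and the Pomeron}

For $\sqrt\sigma=420$~MeV, \eq{res2} gives
$\alpha'_\infty\ge0.229\ \mathrm{GeV}^{-2}$, while the Pomeron has
$\alpha'\simeq0.25\ \mathrm{GeV}^{-2}$. The lattice values of
$2\pi\sigma\alpha'$ quoted in the Introduction lie above our bound, and so
does the SU(3) value in $D=2+1$, which is $0.384(16)$~\cite{MT}. These
comparisons are only indicative, since those slopes refer to low spins and
ours is asymptotic.

The states we have found carry the quantum numbers and the even signature of
the Pomeron. No symmetry prevents them from coupling to a pair of scalar
glueballs, but we have not shown that they do.

\section{Large $N$}

At finite $N$ the sum in \eq{spectral} includes states of two glueballs, and
just above threshold these can carry any angular momentum. \eq{master}
remains true if they are counted, but above that threshold it says nothing.
The limit $N\to\infty$ removes these states, and it must be taken before
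$R\to\infty$. This is why the spin we detect belongs to a single particle.
For SU(3) we expect the same states to survive as resonances, but that does
not follow from our argument.

\eq{master} itself needs neither long loops nor the area law. Given
$G(\tau,\theta)$ and $G(\tau_0,0)$, extrapolated to the continuum and to
$N=\infty$, it bounds the trajectory at finite mass. It does so without
isolating any excited state or assigning it a spin. We have not attempted
such a calculation.

\section{Conclusions}

We have shown that if the SU($\infty$) gauge theory confines, in the sense of
Eqs.~(\ref{upper}) and (\ref{lower}) with $U(\tau)/\tau\to\sigma$, then its
leading even-spin $PC=++$ trajectory satisfies
\be
\alpha(t)>0.254\,\frac{t}{2\pi\sigma}
\ee
at all sufficiently large $t$, in both two and three space dimensions.
A linear rise was an input to \eq{MTfit}, and \eq{BRbound} falls short of it
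by a power. As a lower bound, it is a consequence of the area law.

Three things remain open. We have no matching upper bound on $\alpha(t)$, so
we have not excluded a rise that is faster than linear. Our slope is about a
factor of two below the value expected from the folded string. Finally, an
asymptotic argument cannot fix the intercept, for which one must still
extrapolate from the lightest states.

\end{document}
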